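\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
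\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Partial parabolic structures without involutivity]{Partial parabolic
structures without involutivity: Cartan connections and BGG sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Wasilewicz associated a normal partial Cartan geometry to every
AHS-structure on an involutive distribution $F$. We extend their theorem in two
directions: the grading may have any length, and $F$ need not be involutive. Given
a complement to $F$, we construct a normal connection that is defined in all
directions. Outside the two projective types, it is unique up to a unique
isomorphism. For involutive $F$, its restriction to $F$ is independent of the
complement, and for AHS-structures this property characterizes involutivity.

For definite conformal structures on distributions with constant growth vector, no
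choice is needed unless the symbol is a complex, quaternionic or octonionic
Heisenberg algebra with its standard conformal class. For these symbols, we show
that no natural partial Cartan geometry exists. Finally, we construct BGG sequences
for the geometries obtained.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Many geometric structures carry no distinguished linear connection but do determine
a Cartan connection. The largest well understood class of this kind consists of the
parabolic geometries, which are modelled on the homogeneous spaces $G/P$ attached
to $|k|$-gradings of semisimple Lie algebras. For $k=1$ one gets the
AHS-structures, such as conformal and almost quaternionic structures. CR structures
and several types of generic distributions correspond to longer gradings. The
equivalence of these structures with normal Cartan geometries is due to Tanaka
\cite{Tanaka}, Morimoto \cite{Morimoto} and \v Cap--Schichl \cite{CS}; our
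reference is \cite{book}.

In \cite{CW}, \v Cap and Wasilewicz studied \emph{partial} structures, which are
defined on a subbundle $F\subset TM$ only. Their main theorem
\cite[\S\S 2.7--2.8]{CW} says that for $k=1$ and involutive $F$, such a structure
is equivalent to a normal Cartan connection defined in the directions of $F$. From
this they derive partial BGG sequences. They point out that the definition of the
structures makes sense for any distribution, but that they know of interesting
results only in the involutive case. The difficulty is a basic one. Without
involutivity, a connection defined along $F$ has no curvature, so there is nothing
to normalize.

\medskip

The purpose of this article is to remove both the restriction on $k$ and the
assumption of involutivity. We look for a connection that is also defined in the
directions transversal to $F$, and we normalize the tangential and the mixed
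components of its curvature simultaneously. The two conditions are coupled through
the Levi bracket $\La^2F\to TM/F$. However, if the transversal directions are
given degree $-k$, then the coupling is of higher homogeneity, and Kostant's Hodge
theory solves both conditions at once. Nothing is assumed about this Levi bracket,
and its rank may jump.

The main results are Theorems \ref{exist} and \ref{unique}. They show that a
regular partial structure of any parabolic type, together with a complement to $F$,
is induced by a normal connection. Except for the projective and contact projective
types, which are exceptional already for $F=TM$, this connection is unique and
morphisms lift uniquely. Regularity is an empty condition for $k=1$, so the
theorems apply to every AHS-structure on every distribution. For $k\geq2$ and
simple $G$, only a part of the complement has to be prescribed and the
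normalization determines the rest (Corollary \ref{equiv}). For involutive $F$ no
complement is needed, and we obtain the theorem of \cite{CW} for all
non-projective parabolic types (Corollary \ref{invol}).

Section \ref{3} examines whether the complement can be avoided. For $k=1$, the
restriction of the normal connection to $F$ is independent of the complement only
if $F$ is involutive. For definite conformal structures on distributions with
constant growth vector, Theorem \ref{conf} determines exactly which symbols
obstruct a construction without choices. In particular, the functorial existence
statement of \cite{CW} becomes false if involutivity is dropped and nothing is put
in its place. In Section \ref{4} we construct BGG sequences and the harmonic
curvature.

\medskip

Several ideas used here come from earlier work. Normalization by induction on
homogeneity is the method of \cite[\S 3.1]{book} and \cite{Cap}. For involutive
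$F$, passing from $k=1$ to general $k$ combines that method with the framework of
\cite{CW}; the new ingredient is the treatment of the transversal directions. The
finite type results of \cite{book,Cap} do not cover our structures, whose
automorphism groups can be infinite dimensional. Cartan connections with a kernel
appear in \cite{AM} and, for transversal structures of foliations, in
\cite{Blumenthal}. The use of a complement to define connections on a
non-involutive distribution goes back to Schouten and Vr\u anceanu, see \cite{BF}.
The relative BGG sequences of \cite{RelBGG} also allow non-involutive
distributions, but they require a parabolic geometry on all of $M$.

Theorem \ref{conf} uses a classification by Cowling and Ottazzi \cite{CO}. The
closest results on canonical complements concern sub-Riemannian metrics rather than
conformal classes. They assume constant symbol \cite{Morimoto2,GS} or a
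non-degeneracy condition \cite{Hladky}. A groupoid approach to non-constant symbols
in corank one is developed in \cite{BCM}.

\section{Partial flag structures and their Cartan description}\label{2}

\subsection{Algebraic background}\label{2.1}
Let $\g=\g_{-k}\oplus\dots\oplus\g_k$ be a $|k|$-graded real semisimple Lie
algebra. We assume as usual that $\g_{-1}$ generates
$\g_-:=\bigoplus_{i<0}\g_i$ and that $\g_0$ contains no simple ideal of $\g$. Put
$\g^i:=\bigoplus_{j\geq i}\g_j$, $\p:=\g^0$ and $\p_+:=\g^1$. Let $G$ be a Lie
group with Lie algebra $\g$, let $P\subset G$ be a parabolic subgroup for $\p$, and
let $G_0\subset P$ be the subgroup that preserves the grading. Then
$P=G_0\ltimes P_+$, where $\exp:\p_+\to P_+$ is a diffeomorphism
\cite[\S 3.1.3]{book}.

Any finite dimensional representation $\V$ of $G$ has a $G_0$-invariant grading
$\V=\bigoplus_j\V_j$ with $\g_i\cdot\V_j\subset\V_{i+j}$. Indeed, one can let
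$\V_j$ be the sum of the eigenspaces of the grading element with eigenvalue in
$[j,j+1)$. The spaces $\V^j:=\bigoplus_{i\geq j}\V_i$ are $P$-invariant. The
Killing form identifies $\p_+$ with $(\g/\p)^*\cong\g_-^*$. Hence the spaces
$C^a:=\La^a\p_+\otimes\V$ carry both the cohomology differential
$\partial:C^a\to C^{a+1}$ of $\g_-$ and the homology differential
$\partial^*:C^a\to C^{a-1}$ of $\p_+$. The first is $G_0$-equivariant and the
second is $P$-equivariant. Both preserve the induced grading of $C^a$, which is
called homogeneity.

For $\V=\g$, an important role will be played by the graded $P$-submodule
$$
\g':=[\p_+,\g]=\im(\partial^*:C^1\to C^0).
$$

\begin{prop}\label{alg}
(1) We have $\ker(\partial)\cap\im(\partial^*)=0$ and
$\ker(\partial^*)\cap\im(\partial)=0$. Hence $\partial^*\partial$ restricts to an
automorphism of $\im(\partial^*)$.

(2) No non-zero element of $\g_j$ commutes with $\g_{-1}$ if $j\geq0$, or with
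$\g_1$ if $j\leq0$.

(3) We have $\p\subset\g'\subset\g^{-k+1}$. If $k=1$ or $\g$ is simple, then
$\g'=\g^{-k+1}$.
\end{prop}
\begin{proof}
Part (1) is contained in Kostant's Hodge decomposition, see \cite{Kostant} and
\cite[\S 3.3.1]{book}. Part (2) is \cite[Proposition 3.1.2]{book}, applied to the
grading and to its opposite.

In (3), the second inclusion is clear. The Killing annihilator of $\g'$ is the
centralizer of $\p_+$. By (2) it lies in $\p_+=\p^\perp$, so $\p\subset\g'$. This
also settles the case $k=1$. The component of degree $j$ of the centralizer
generates an ideal that lies in degrees $\leq j$. For simple $\g$, the centralizer
is therefore $\g_k$, and $\g'=\g_k^\perp=\g^{-k+1}$.
\end{proof}

We call $(G,P)$ \emph{non-projective} if $H^1(\g_-,\g)$ vanishes in all positive
homogeneities. This fails only if a simple ideal of $\g_{\mathbb C}$ carries the
grading of projective or contact projective geometry
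\cite[Proposition 3.3.7]{book}. All AHS-pairs in the sense of \cite{CW} are
non-projective.

\subsection{Partial flag structures}\label{2.2}
The following is the partial version of the infinitesimal flag structures of
\cite{book}.

\begin{definition}\label{flag}
Let $F\subset TM$ be any smooth subbundle of rank $\dim\g_-$. A \emph{partial flag
structure} of type $(G,P)$ on $(M,F)$ consists of a filtration
$F=F^{-k}\supset\dots\supset F^{-1}\supset F^0=0$ by subbundles, a principal
$G_0$-bundle $\cG_0\to M$, and an isomorphism of graded vector bundles
$\theta:\gr(F)\to\cG_0\times_{G_0}\g_-$.

The structure is \emph{regular} if for all $i,j<0$ with $i+j\geq-k$ we have
$[\Ga(F^i),\Ga(F^j)]\subset\Ga(F^{i+j})$, and the induced map
$\gr_i(F)\times\gr_j(F)\to\gr_{i+j}(F)$ corresponds under $\theta$ to the bracket
of $\g_-$.
\end{definition}

No condition is imposed for $i+j<-k$, so these brackets may leave $F$. A
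\emph{morphism} to a structure on $(\hat M,\hat F)$ is a principal bundle
homomorphism $\Phi:\cG_0\to\hat\cG_0$ with the following properties. If $\psi$ is
its base map, then $T_x\psi$ maps each $F^i_x$ isomorphically onto
$\hat F^i_{\psi(x)}$, and the induced map on $\gr(F)$ corresponds to $\Phi$ under
$\theta$ and $\hat\theta$. As in \cite{CW}, the dimensions of $M$ and $\hat M$ may
differ.

\subsection{Examples}\label{2.3}
(1) For $k=1$, a partial flag structure is a $G_0$-structure on the vector bundle
$F$, and it is always regular. Examples are conformal structures of any signature
on distributions of rank at least three, and almost quaternionic or almost
Grassmannian structures on distributions.

(2) If $F$ is involutive, a regular structure is a smooth family of regular
infinitesimal flag structures on the leaves. Families of non-degenerate CR
structures of hypersurface type are of this kind.

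(3) Let $D$ be a distribution whose growth vector begins with $(2,3,5)$, on a
manifold of any dimension. The third term $F$ of its derived flag carries a regular
structure for the split form of $G_2$, with $\cG_0$ the frame bundle of $D$.
Likewise, suppose that $D$ has rank $r\geq3$ and injective Levi bracket
$\La^2D\to TM/D$. Then $F=D+[D,D]$ carries a regular structure for
$\mathfrak{so}(r+1,r)$. Free nilpotent groups of higher step show that $F$ need not
be involutive in these cases.

\subsection{Extended Cartan geometries}\label{2.4}
We fix an involutive subbundle $I$ with $F\subset I\subset TM$ and put $Q:=I/F$.
The main case is $I=TM$, which is always available. If $F$ is involutive, one may
also take $I=F$. By a \emph{complement} we mean a subbundle $N\subset I$ with
$I=F\oplus N$. We write $\Om^r_I$ for $r$-forms defined on $I$; since $I$ is
involutive, they have an exterior derivative. For a principal bundle $\cG\to M$, we
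denote the preimages of $F$ and $I$ in $T\cG$ by $\widetilde F$ and $\widetilde I$.

\begin{definition}\label{cartan}
An \emph{extended Cartan geometry} of type $(G,P)$ on $(M,F,I)$ is a principal
$P$-bundle $\cG\to M$ with a section $\om$ of $L(\widetilde I,\g)$ such that
\begin{itemize}
\item[(i)] $(r^g)^*\om=\Ad(g^{-1})\circ\om$ for all $g\in P$;
\item[(ii)] $\om$ reproduces the generators of fundamental vector fields;
\item[(iii)] $\om(u)$ restricts to an isomorphism $\widetilde F_u\to\g$ for all
$u\in\cG$.
\end{itemize}
A \emph{morphism} is a principal bundle homomorphism $\Psi:\cG\to\hat\cG$ whose
base map $\psi$ satisfies $T\psi(F)\subset\hat F$ and $T\psi(I)\subset\hat I$, and
for which $\Psi^*\hat\om=\om$.
\end{definition}

A section of $L(\widetilde F,\g)$ with properties (i)--(iii) is a \emph{partial
Cartan connection}. This is the definition of \cite{CW}, which we use for arbitrary
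$F$. So an extended Cartan connection restricts to a partial one, and for $I=F$ the
two notions agree.

For a local section $\si$ of $\cG$ we put $\om_\si:=\si^*\om$. If $g$ is a
$P$-valued function, then
\begin{equation}\label{gauge}
\om_{\si\cdot g}=\Ad(g^{-1})\circ\om_\si+g^{-1}dg .
\end{equation}
Consequently, the subbundles
$$
F^i:=F\cap\om_\si^{-1}(\g^i)\quad(i\leq0),\qquad
N_\om:=\om_\si^{-1}(\p),\qquad E_\om:=\om_\si^{-1}(\g')
$$
of $I$ do not depend on $\si$. By (iii), $N_\om$ is a complement, and
$N_\om\subset E_\om$. Since $P_+$ acts trivially on $\g^i/\g^{i+1}$, the form $\om$
induces an isomorphism $\gr(F)\cong\cG_0\times_{G_0}\g_-$, where $\cG_0:=\cG/P_+$.
This is the \emph{underlying} partial flag structure, and we call $\om$
\emph{regular} if this structure is regular. We say that $\om$ is \emph{adapted} to
a complement $N$ if $N\subset E_\om$. For $k=1$, this means that $N=N_\om$.

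\subsection{Curvature and normality}\label{2.5}
Let $VM$, $V^jM$, $\cA$, $\cA^j$ and $\cA'$ be the bundles associated to $\cG$ with
fibers $\V$, $\V^j$, $\g$, $\g^j$ and $\g'$. By \eqref{gauge}, the local operators
$d+\om_\si\wedge$ define a twisted exterior derivative $d^\om$ on
$\Om^*_I(M,VM)$. The local forms $d\om_\si+\frac12[\om_\si,\om_\si]$ define the
\emph{curvature} $K_\om\in\Om^2_I(M,\cA)$. The usual local computations show that
$d^\om\circ d^\om$ is given by the action of $K_\om$, that $d^\om K_\om=0$, and
that
\begin{equation}\label{change}
K_{\om+\ph}=K_\om+d^\om\ph+\tfrac12[\ph,\ph]\qquad\text{for }\ph\in\Om^1_I(M,\cA).
\end{equation}

The reduction of $\om$ modulo $\p$ and the projection to $Q$ together give an
isomorphism $\iota_\om:I\to(\cA/\cA^0)\oplus Q$. It maps $F$ to the first summand
and $N_\om$ to the second, and it induces isomorphisms
\begin{equation}\label{bigrade}
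\La^rI^*\otimes VM\cong\bigoplus_{a+b=r}(\cG\times_PC^a)\otimes\La^bQ^*.
\end{equation}
Let $\partial^*_\om$ be the bundle map that corresponds to $\partial^*\otimes\id$
under \eqref{bigrade}.

\begin{definition}\label{normal}
An extended Cartan geometry is \emph{normal} if $\partial^*_\om K_\om=0$.
\end{definition}

Explicitly, normality consists of the two conditions
\begin{equation}\label{two}
\partial^*(K_\om|_{\La^2F})=0\qquad\text{and}\qquad
\partial^*\bigl(K_\om(\nu,\cdot)|_F\bigr)=0\quad\text{for all }\nu\in N_\om .
\end{equation}
For $I=F$ only the first remains, and for $k=1$ it is the condition of \cite{CW}.

Normality is preserved by pullbacks. Let $\Psi:\cG\to\hat\cG$ be a principal bundle
homomorphism whose base map $\psi$ sends $I$ into $\hat I$ and the fibers of $F$
isomorphically onto those of $\hat F$. Then $\om:=\Psi^*\hat\om$ is an extended
Cartan connection with curvature $\Psi^*K_{\hat\om}$. With respect to $\iota_\om$
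and $\iota_{\hat\om}$, the map $T\psi$ is the direct sum of the map induced by
$\Psi$ and a map $Q\to\hat Q$. Thus
$\Psi^*\circ\partial^*_{\hat\om}=\partial^*_\om\circ\Psi^*$, and $\om$ is normal
whenever $\hat\om$ is.

\subsection{Homogeneity}\label{2.6}
Fix a regular partial flag structure, a complement $N$, and a principal $P$-bundle
$\cG$ with $\cG/P_+=\cG_0$. Let $\cC$ be the set of extended Cartan connections on
$\cG$ that induce the given structure and are adapted to $N$.

We filter $I$ by putting $I^{-k}:=I$ and $I^i:=F^i$ for $-k<i\leq0$. A form
$\ph\in\Om^r_I(M,VM)$ has \emph{homogeneity $\geq\ell$} if
$$
\ph(I^{i_1},\dots,I^{i_r})\subset V^{\ell+i_1+\dots+i_r}M
\qquad\text{whenever }-k\leq i_1,\dots,i_r<0 .
$$
Together, $\theta$ and $N$ identify $\gr(I)$ with
$(\cG_0\times_{G_0}\g_-)\oplus Q$, where $Q$ has degree $-k$. So the leading part
$\gr_\ell(\ph)$ of such a form is a section of
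$$
\bigoplus_{a+b=r}(\cG_0\times_{G_0}C^a)\otimes\La^bQ^* .
$$
On these bundles, we abbreviate $\partial\otimes\id$ and $\partial^*\otimes\id$ to
$\partial$ and $\partial^*$. Part (1) of Proposition \ref{alg} continues to hold
for these maps.

\begin{lemma}\label{key}
Let $\om\in\cC$.

(1) The operators $d^\om$ and $\partial^*_\om$ preserve homogeneity $\geq\ell$, and
they act on leading parts as $\partial$ and $\partial^*$.

(2) The curvature $K_\om$ has homogeneity $\geq1$.

(3) The set $\cC$ consists of all $\om+\ph$, where $\ph\in\Om^1_I(M,\cA)$ has
homogeneity $\geq1$ and $\ph(N)\subset\cA'$. If such a form $\ph$ has homogeneity
$\geq\ell\geq1$, then so has
$\partial^*_{\om+\ph}K_{\om+\ph}-\partial^*_\om K_\om$, and
$$
\gr_\ell\bigl(\partial^*_{\om+\ph}K_{\om+\ph}-\partial^*_\om K_\om\bigr)
=\partial^*\partial\gr_\ell(\ph).
$$
\end{lemma}
\begin{proof}
We work in the trivialization given by a local section $\si$. For $\xi\in I^i$, let
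$\bar\xi\in\g_i$ be obtained by projecting $\xi$ to $F^i$ along $N$ and applying
$\theta$ to its class in $\gr_i(F)$. Since $\om_\si(N)\subset\g'\subset\g^{-k+1}$,
we have
\begin{equation}\label{lead}
\om_\si(\xi)\equiv\bar\xi\mod\g^{i+1}.
\end{equation}
Thus $\iota_\om$ is an isomorphism of filtered bundles which induces the
identification of $\gr(I)$ fixed above. This proves the claim on $\partial^*_\om$.

Let $\ph$ have homogeneity $\geq\ell$, take $\xi_s\in\Ga(I^{i_s})$ for
$s=0,\dots,r$, and put $m:=\ell+\sum_si_s$. We have
\begin{align*}
d^\om\ph(\xi_0,\dots,\xi_r)={}&\sum_s(-1)^s\bigl(\xi_s+\om_\si(\xi_s)\bigr)\cdot
\ph(\dots,\widehat{\xi_s},\dots)\\
&+\sum_{s<t}(-1)^{s+t}
\ph([\xi_s,\xi_t],\dots,\widehat{\xi_s},\dots,\widehat{\xi_t},\dots).
\end{align*}
The derivative by $\xi_s$ lies in $\V^{m-i_s}\subset\V^{m+1}$. The term containing
$\om_\si(\xi_s)$ lies in $\V^m$, and modulo $\V^{m+1}$ we may replace
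$\om_\si(\xi_s)$ by $\bar\xi_s$. If $i_s+i_t<-k$, then the corresponding bracket
term lies in $\V^{m+1}$, simply because $[\xi_s,\xi_t]$ is a section of $I^{-k}$.
This covers all brackets that involve $N$ or leave $F$. If $i_s+i_t\geq-k$, then
$i_s,i_t>-k$, so $\xi_s$ and $\xi_t$ are sections of $F^{i_s}$ and $F^{i_t}$. By
regularity, their bracket lies in $F^{i_s+i_t}$ and has leading part
$[\bar\xi_s,\bar\xi_t]$.

Hence $d^\om\ph$ has homogeneity $\geq\ell$. At $x\in M$, the induced map on
leading parts is the cohomology differential of the Lie algebra $\g_-\oplus Q_x$,
in which $Q_x$ is central and acts trivially on $\V$. This differential is
$\partial\otimes\id$, which proves (1).

For $\xi\in\Ga(I^i)$ and $\eta\in\Ga(I^j)$ with $i+j\geq-k$, we get in the same way
$$
K_\om(\xi,\eta)\equiv[\bar\xi,\bar\eta]-\om_\si([\xi,\eta])\equiv0
\mod\g^{i+j+1}.
$$
For $i+j<-k$ we have $\g^{i+j+1}=\g$, so (2) follows.

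By \eqref{lead}, the difference of two elements of $\cC$ has the properties listed
in (3). Conversely, let $\ph$ have these properties and homogeneity
$\geq\ell\geq1$. Then $\iota_{\om+\ph}-\iota_\om$ has values in $\cA/\cA^0$ and
raises the filtration degree by at least $\ell$. This shows that $\om+\ph\in\cC$.
It also shows that $\partial^*_{\om+\ph}-\partial^*_\om$ raises homogeneity by at
least $\ell$, since the two maps are conjugates of one fixed map by
$\iota_{\om+\ph}$ and $\iota_\om$. By (2), the form
$(\partial^*_{\om+\ph}-\partial^*_\om)K_{\om+\ph}$ therefore has homogeneity
$\geq\ell+1$. The form $[\ph,\ph]$ has homogeneity $\geq2\ell\geq\ell+1$. The last
claim now follows from \eqref{change} and (1).
\end{proof}

We will also use that the leading part of a section of $\im(\partial^*_\om)$ is a
section of $\im(\partial^*)$. This holds because $\im(\partial^*)$ is a graded
subspace of $C^a$.

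\subsection{Existence of normal extended Cartan geometries}\label{2.7}
The existence result needs no assumption on $H^1(\g_-,\g)$.

\begin{thm}\label{exist}
Let $(G,P)$ be as in \S\ref{2.1}, let $F\subset I\subset TM$ be subbundles with $I$
involutive, and let $N$ be a complement. Then every regular partial flag structure
of type $(G,P)$ on $(M,F)$ underlies a normal extended Cartan geometry on $(M,F,I)$
that is adapted to $N$.
\end{thm}
\begin{proof}
\textbf{Step 1: An initial connection.} Put $\cG:=\cG_0\times_{G_0}P$, which
contains $\cG_0$ as a reduction. Choose a principal connection $\gamma$ on $\cG_0$
and a splitting $F\cong\gr(F)$ of the filtration. Composing the projection
$I\to F$ along $N$ with this splitting and with $\theta$, we get a one-form
$\vartheta$ with values in $\cG_0\times_{G_0}\g_-$. For a local section $\si$ of
$\cG_0$, let $\vartheta_\si$ be the corresponding $\g_-$-valued form and put
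$\om_\si:=\vartheta_\si+(\si^*\gamma)|_I$. These forms satisfy \eqref{gauge} for
$G_0$-valued functions $g$. They therefore define an extended Cartan connection on
$\cG$, which lies in $\cC$.

\textbf{Step 2: Normalization.} By Lemma \ref{key}, the form
$\partial^*_\om K_\om$ has homogeneity $\geq1$. Suppose that we have found
$\om\in\cC$ for which it has homogeneity $\geq\ell\geq1$. Its leading part is a
section of $\im(\partial^*)$. By Proposition \ref{alg}(1), there is a unique smooth
section $\chi$ of $\im(\partial^*)$, homogeneous of degree $\ell$, such that
$$
\partial^*\partial\chi=-\gr_\ell(\partial^*_\om K_\om).
$$
Since $\chi$ lies in $\im(\partial^*)$, its component in
$(\cG_0\times_{G_0}C^0)\otimes Q^*$ has values in $\g'$.

The reduction $\cG_0\subset\cG$ and the splitting $I\cong\gr(F)\oplus N$ turn
$\chi$ into a form $\ph\in\Om^1_I(M,\cA)$ of homogeneity $\geq\ell$ with
$\gr_\ell(\ph)=\chi$ and $\ph(N)\subset\cA'$. By Lemma \ref{key}(3), the connection
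$\om+\ph$ lies in $\cC$, and $\partial^*_{\om+\ph}K_{\om+\ph}$ has homogeneity
$\geq\ell+1$. An $\cA$-valued one-form of homogeneity $\geq2k+1$ is zero, so we
reach a normal connection after at most $2k$ steps.
\end{proof}

\subsection{Uniqueness}\label{2.8}
The next result applies to all regular normal geometries, however they were
constructed.

\begin{thm}\label{unique}
Let $(G,P)$ be non-projective. Let $(\cG,\om)$ and $(\hat\cG,\hat\om)$ be regular
normal extended Cartan geometries on $(M,F,I)$ and $(\hat M,\hat F,\hat I)$. Let
$\Phi$ be a morphism of the underlying partial flag structures with base map
$\psi$. Then $\Phi$ lifts to a morphism of extended Cartan geometries if and only
if there is a complement $N\subset E_\om$ with $T\psi(N)\subset E_{\hat\om}$. The
lift is unique.

In particular, the geometry in Theorem \ref{exist} is unique up to a unique
isomorphism that induces the identity on $\cG_0$.
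\end{thm}
\begin{proof}
If a lift exists, then $N=N_\om$ has the required property. Conversely, let $N$ be
given, and define $\cC$ as in \S\ref{2.6}.

\textbf{Step 1: Gauge transformations.} A section $Z$ of $\cA^\ell$ with
$\ell\geq1$ is an equivariant function $\cG\to\g^\ell$. It defines an automorphism
$\Xi_Z(u):=u\cdot\exp(Z(u))$ of $\cG$ that induces the identity on $\cG_0$. Every
such automorphism arises in this way with $\ell=1$. Pullback by $\Xi_Z$ preserves
both $\cC$ and normality.

Apply \eqref{gauge} to $\om'\in\cC$ and $g=\exp(Z\circ\si)$. The term $g^{-1}dg$
has values in $\g^\ell$, so it has homogeneity $\geq\ell+1$. Expanding
$\Ad(g^{-1})$ and using \eqref{lead}, we see that $\Xi_Z^*\om'-\om'$ has
homogeneity $\geq\ell$, and that
\begin{equation}\label{gaugelead}
\gr_\ell(\Xi_Z^*\om'-\om')=\partial\gr_\ell(Z).
\end{equation}

\textbf{Step 2: Any normal $\om'\in\cC$ is gauge equivalent to $\om$.} The form
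$\ph:=\om'-\om$ has homogeneity $\geq1$. Suppose that it has homogeneity
$\geq\ell\geq1$. Write $\gr_\ell(\ph)=\chi_F+\chi_Q$, where $\chi_F$ has values in
$C^1$ and $\chi_Q$ has values in $C^0\otimes Q^*$. By Lemma \ref{key}(3), both
components are annihilated by $\partial^*\partial$. By Proposition \ref{alg}(1),
they are then annihilated by $\partial$.

Since $\ph(N)\subset\cA'$, the component $\chi_Q$ also lies in $\im(\partial^*)$,
so $\chi_Q=0$. Since $(G,P)$ is non-projective, $\chi_F=\partial Z_\ell$ for a
section $Z_\ell$ of $\cG_0\times_{G_0}\g_\ell$. This section is unique and smooth,
because $\partial$ is injective on $\g_\ell$ by Proposition \ref{alg}(2). Choose
$Z\in\Ga(\cA^\ell)$ with leading part $-Z_\ell$. By \eqref{gaugelead}, the normal
connection $\Xi_Z^*\om'$ differs from $\om$ by a form of homogeneity $\geq\ell+1$.
After at most $2k$ steps, we have an automorphism $\Xi$ that induces the identity
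on $\cG_0$ and satisfies $\Xi^*\om'=\om$.

\textbf{Step 3: Existence of the lift.} Since $P/G_0$ is diffeomorphic to $\p_+$,
every principal $P$-bundle admits a reduction to $G_0$. Thus
$\cG\cong\cG_0\times_{G_0}P$, and similarly for $\hat\cG$. Hence $\Phi$ lifts to a
principal bundle homomorphism $\Psi:\cG\to\hat\cG$. The assumptions imply that
$T\psi(I)\subset\hat I$ and that $\Psi^*\hat\om\in\cC$. This connection is normal
by \S\ref{2.5}. If $\Xi$ is obtained by applying Step 2 to it, then
$\Psi\circ\Xi$ is the required morphism.

\textbf{Step 4: Uniqueness of the lift.} Two lifts differ by composition with some
$\Xi_Z$ such that $\Xi_Z^*\om=\om$. If $Z\in\Ga(\cA^\ell)$ with $\ell\geq1$, then
$\partial\gr_\ell(Z)=0$ by \eqref{gaugelead}. Proposition \ref{alg}(2) gives
$Z\in\Ga(\cA^{\ell+1})$, and $Z=0$ follows by induction.
\end{proof}

\begin{cor}\label{equiv}
Let $(G,P)$ be non-projective, and suppose that $\g$ is simple or $k=1$. Consider
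regular partial flag structures endowed with a subbundle $E\subset I$ such that
$$
E+F=I\qquad\text{and}\qquad E\cap F=F^{-k+1},
$$
and morphisms whose base maps send $E$ into $\hat E$. Passing to the underlying
structure and to $E=E_\om$ is an equivalence from the category of regular normal
extended Cartan geometries to this category.
\end{cor}
\begin{proof}
By Proposition \ref{alg}(3), we have $E_\om=N_\om\oplus F^{-k+1}$, so $E_\om$ has
the stated properties. Given $E$, choose $N$ with $E=N\oplus F^{-k+1}$. Then $N$ is
a complement, and a connection inducing the given structure is adapted to $N$ if
and only if $E_\om=E$. The functor is thus essentially surjective by Theorem
\ref{exist} and fully faithful by Theorem \ref{unique}.
\end{proof}

\begin{remark}
(1) For $k=1$, the bundle $E$ is just a complement. For $k\geq2$ it is a weaker
datum, and the normal connection singles out a complement $N_\om\subset E$. This is
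why we did not require $N_\om=N$ in the definition of adaptedness.

(2) Let $k=1$, and let $\psi:M\to\hat M$ be a submersion to a manifold with an
AHS-structure. Any distribution $F$ complementary to $N:=\ker(T\psi)$ inherits a
partial structure. By Theorem \ref{unique}, its normal connection for $I=TM$ is the
pullback of the classical normal Cartan connection of $\hat M$. So the construction
also includes the local model of transversal AHS-structures of foliations.
\end{remark}

\section{The role of the complement}\label{3}

\subsection{Involutive distributions}\label{3.1}
For $k=1$ and simple $\g$, the first part of the next result is the main theorem of
\cite{CW}.

\begin{cor}\label{invol}
Let $(G,P)$ be non-projective, and consider involutive distributions $F$.

(1) Passing to the underlying structure is an equivalence of categories between
regular normal partial Cartan geometries and regular partial flag structures.

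(2) For any complement $N$ to $F$ in $TM$, a regular normal partial Cartan
connection has a unique normal extension to $T\cG$ that is adapted to $N$.
\end{cor}
\begin{proof}
Part (1) is the case $I=F$, $N=0$ of Theorems \ref{exist} and \ref{unique}.

For (2), apply Theorem \ref{exist} with $I=TM$. By \eqref{two}, the restriction of
the resulting connection to $\widetilde F$ is normal. By (1) it is isomorphic to
the given partial connection, which therefore has an extension as claimed. By
Theorem \ref{unique}, two such extensions are related by an automorphism of $\cG$
inducing the identity on $\cG_0$. This automorphism preserves the partial
connection, so it is the identity by (1).
\end{proof}

For $k=1$, we can also prove a converse.

\begin{prop}\label{indep}
Let $(G,P)$ be non-projective with $k=1$, and fix a partial flag structure on
$(M,F)$. For each complement in $TM$, restrict the normal extended Cartan
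connection to $\widetilde F$. The resulting partial Cartan geometries are all
isomorphic over the identity of $\cG_0$ if and only if $F$ is involutive.
\end{prop}
\begin{proof}
Sufficiency follows from Corollary \ref{invol}. For necessity, let
$\mathcal L:\La^2F\to Q$ be the Levi bracket, and take $x\in M$,
$\lambda\in Q_x^*$ and $X\in F_x$. Choose two complements whose projections
$TM\to F$ differ at $x$ by $\lambda\otimes X$. By assumption, we can realize the
two normal connections on the same bundle as $\om$ and $\om+\ph$, with $\ph|_F=0$.
Then $\ph$ is a section of $Q^*\otimes\cA$, and $\ph(x)\equiv\lambda\otimes X$
modulo $\cA^0$.

By \eqref{change}, the restrictions of the two curvatures to $\La^2F$ differ by
$-\ph\circ\mathcal L$. Hence $\partial^*(\ph\circ\mathcal L)=0$. Taking the leading
part at $x$, we get $\partial^*(\beta\otimes X)=0$, where
$\beta:=\lambda\circ\mathcal L_x$. Use a point of $\cG_0$ to write
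$\beta=\sum\beta^{ab}Z_a\wedge Z_b$, with a skew matrix $(\beta^{ab})$ and a basis
$\{Z_a\}$ of $\g_1$. The equation becomes
$\sum\beta^{ab}Z_a\otimes[Z_b,X]=0$, and it holds for all $X\in\g_{-1}$.
Proposition \ref{alg}(2) gives $\beta=0$. Since $x$ and $\lambda$ were arbitrary,
$\mathcal L=0$.
\end{proof}

\subsection{Conformal structures}\label{3.2}
Proposition \ref{indep} leaves open the possibility that the structure itself
selects a complement, or that some other natural construction exists. We settle
this for definite conformal structures on distributions with constant growth
vector. So let $G=PO(n+1,1)$ and $G_0=CO(n)$, where $n\geq3$.

Suppose that the derived flag $F=D^{-1}\subset D^{-2}\subset\dots$, defined by
$D^{i-1}=D^i+[F,D^i]$, consists of subbundles. Let $\mu$ be its length, so that
$I:=D^{-\mu}$ is involutive. In this subsection, gradings and homogeneities refer
to the derived flag. The Levi bracket $\{\ ,\ \}$ makes each fiber of
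$\m:=\bigoplus_iD^i/D^{i+1}$ into a graded Lie algebra generated by $F_x$. This
algebra, together with the conformal class on $F_x$, is the \emph{symbol} at $x$.
It may vary with $x$.

For a symbol $\m_x$, let $\fa_0$ be the space of derivations of degree zero whose
restriction to $F_x$ lies in $\mathfrak{co}(F_x)$. Let $\fa$ be the Tanaka
prolongation of $(\m_x,\fa_0)$. Its component $\fa_1$ consists of the maps
$Z:\m_x\to\m_x\oplus\fa_0$ of degree one such that
\begin{equation}\label{prol}
Z([X,Y])=[Z(X),Y]+[X,Z(Y)],
\end{equation}
with brackets taken in $\m_x\rtimes\fa_0$. We call the symbol \emph{exceptional} if
$\mu\geq2$ and $\fa_1\neq0$.

Cowling and Ottazzi proved that if $\dim\m_x\geq3$, then either
$\fa=\m_x\oplus\fa_0$ or $\fa$ is a simple Lie algebra of real rank one
\cite[Theorem 3.2]{CO}. So the exceptional symbols are those for which $\fa$ is
$\mathfrak{su}(r+1,1)$ with $r\geq2$, $\mathfrak{sp}(r+1,1)$ with $r\geq1$, or
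$\mathfrak f_{4(-20)}$. They are the complex, quaternionic and octonionic
Heisenberg algebras with their standard conformal classes, and they have $\mu=2$.

\begin{thm}\label{conf}
(1) Consider a definite conformal structure on a distribution $F$ of rank $n\geq3$
with constant growth vector, and suppose that its symbol is nowhere exceptional.
Then $F$ has a canonical complement in $I$. Hence the structure is induced by a
canonical normal extended Cartan geometry on $(M,F,I)$, and by restriction also by
a canonical partial Cartan geometry. These depend functorially on the structure
with respect to local isomorphisms.

(2) For each exceptional symbol, there is a homogeneous conformal structure with
that symbol which is not induced by any partial Cartan geometry of type $(G,P)$ to
which all its automorphisms lift.
\end{thm}
\begin{proof}
(1) For $\mu=1$ we take $N=0$. So assume that $\mu\geq2$ and that $\fa_1=0$ at
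every point.

\textbf{Step 1: The data to be normalized.} A metric $g$ in the conformal class
induces a metric on each $\m_{-j}$, viewed as a quotient of $F^{\otimes j}$ via the
iterated Levi bracket (compare \cite[\S 2.2]{CO}). Replacing $g$ by $e^{2f}g$
multiplies this metric by $e^{2jf}$. So $\m$ has a natural reduction to the group
$\R_+\times\prod_jO(\operatorname{rank}\m_{-j})$, in which $\R_+$ acts by
dilations. Let $\fh\subset\operatorname{End}(\m)$ be the adjoint bundle of this
reduction.

We consider pairs $(\vartheta,\nabla)$ of the following kind. The map
$\vartheta:I\to\m$ is a filtration preserving isomorphism that induces the identity
on $\m$, and $\nabla$ is a connection on $\m$ along $I$ that is compatible with the
reduction. Such pairs exist. To each of them we associate three tensors: the
torsion $d^\nabla\vartheta(\xi,\eta)+\{\vartheta(\xi),\vartheta(\eta)\}$, the
$\fh$-valued curvature of $\nabla$, and $\nabla\{\ ,\ \}$. We use $\vartheta$ to
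view them as tensors on $\m$, and we denote the component of degree $d$ of this
triple by $t_d$. Only degrees $d\geq1$ occur. For the torsion, this is the
definition of the Levi bracket, and for the other two tensors it holds because
$\nabla$ preserves the grading.

\textbf{Step 2: Changing the pair.} Any other pair is of the form
$(\vartheta+a,\nabla+b)$, where $a$ and $b$ are one-forms of homogeneity $\geq1$
with values in $\m$ and $\fh$. Suppose that they have homogeneity $\geq d$. Terms
that are quadratic in $(a,b)$, and derivatives of the values of $a$ and $b$, have
homogeneity $>d$. So has the effect of using $\vartheta+a$ instead of $\vartheta$
to pass to $\m$. Thus $t_1,\dots,t_{d-1}$ do not change. If we keep the letters $a$
and $b$ for the leading parts, then $t_d$ changes by the triple $\delta_d(a,b)$
with components
\begin{gather*}
(X,Y)\mapsto b(X)Y-b(Y)X+\{a(X),Y\}+\{X,a(Y)\}-a(\{X,Y\}),\\
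(X,Y)\mapsto-b(\{X,Y\}),\qquad X\mapsto b(X)\cdot\{\ ,\ \}.
\end{gather*}

We claim that $\delta_d$ is injective on each fiber. Let $\delta_d(a,b)=0$, and
note that $b$ is non-zero only on $\m_{-d}$ while $a$ vanishes on $\m_{-1}$. If
$d=1$, the third component shows that $b$ has values in $\fa_0$. The first then
says that $a+b$ satisfies \eqref{prol}, so $a+b\in\fa_1=0$. If $d\geq2$, then
$\m_{-d}$ is spanned by brackets, so the second component gives $b=0$. By the
first, $a$ is then a derivation that vanishes on the generators, so $a=0$.

\textbf{Step 3: Normalization.} By injectivity, $\im(\delta_d)$ is a smooth
subbundle of the bundle of triples of degree $d$, even if the symbol varies. A
metric in the conformal class induces an inner product on the latter bundle. A
change of metric multiplies this inner product by a positive function, since all
components have the same degree. So the condition $t_d\perp\im(\delta_d)$ is
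conformally invariant.

By Step 2, we can achieve this condition successively for $d=1,\dots,\mu$, and
there are no non-zero $(a,b)$ of higher degree. If two pairs satisfy all these
conditions, then $\delta_d$ maps the leading part of their difference to
$\im(\delta_d)\cap\im(\delta_d)^\perp=0$. So there is exactly one such pair, and
$$
N:=\vartheta^{-1}(\m_{-2}\oplus\dots\oplus\m_{-\mu})
$$
is a complement that is preserved by all local isomorphisms. Theorems \ref{exist}
and \ref{unique} give the remaining claims.

\medskip

(2) Now let $\m$ denote a fixed exceptional symbol, and let
$\fa=\m\oplus\fa_0\oplus\fa_1\oplus\fa_2$ be its prolongation. Let $A$ be the
connected adjoint group of $\fa$, and let $B$ be the parabolic subgroup with Lie
algebra $\fa_0\oplus\fa_1\oplus\fa_2$. Then $M:=A/B$ is a sphere, so $B$ is
connected. Thus $\m_{-1}$ defines an $A$-invariant distribution $F$ with an
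$A$-invariant conformal structure, whose symbol is $\m$. We identify $\exp(\m)$
with an open neighborhood of $o:=eB$. On this set, the left invariant vector fields
trivialize $F$, and we let $\nabla^0$ be the corresponding trivial partial
connection.

Suppose that $\om$ is a partial Cartan connection that induces the structure and to
which all elements of $A$ lift. For each local section $\si$, the
$\g_0$-component of $\om_\si$ defines a partial connection on $F$. By
\eqref{gauge}, the values at $o$ of these connections form an affine space
$\mathcal W$. It is modelled on the space of the maps
$$
\Upsilon_W(X)Y=\langle W,X\rangle Y+\langle W,Y\rangle X-\langle X,Y\rangle W,
\qquad W\in\m_{-1},
$$
and it is invariant under $B$. The dilations belong to $B$. They fix $\nabla^0$
and act by non-trivial scalars on $F_o^*\otimes\operatorname{End}(F_o)$. Invariance
of $\mathcal W$ therefore forces $\nabla^0\in\mathcal W$.

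Take $0\neq Z\in\fa_1$, and let $f$ be the action of $\exp(Z)$ on $M$. For
$y\in\exp(\m)$ close to $e$, write $\exp(Z)y=f(y)c(y)$ with $c(y)\in B$, so that
$c(e)=\exp(Z)$. If $\vartheta$ is the left Maurer--Cartan form of $\exp(\m)$, then
$$
\vartheta=\Ad(c^{-1})\circ f^*\vartheta+c^{-1}dc .
$$
Let $c_0$ be the grading preserving factor of $c$, and restrict this equation to
$F$. Its component of degree $-1$ shows that $Tf|_F$ is given by $\Ad(c_0)$ in our
trivialization. Hence $f^*\nabla^0=\nabla^0+c_0^{-1}dc_0$. Its component of degree
zero at $e$ shows that $(c_0^{-1}dc_0)(X)=[Z,X]=Z(X)$ for $X\in\m_{-1}$. Since
$f^*\nabla^0\in\mathcal W$, we conclude that $Z|_{\m_{-1}}=\Upsilon_W$ for some
$W$. Here $W\neq0$, because $Z$ is determined by its restriction to $\m_{-1}$.

As $\Upsilon_W(X)Y$ is symmetric in $X$ and $Y$, equation \eqref{prol} shows that
$Z$ vanishes on $\m_{-2}$. For $U\in\m_{-2}$ we have $[W,U]=0$, so \eqref{prol}
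gives $Z(W)U=0$. But the derivation $Z(W)$ acts on $\m_{-1}$ as
$\Upsilon_W(W)=|W|^2\id$, so it acts on $\m_{-2}$ as $2|W|^2\id$. This contradicts
$\m_{-2}\neq0$.
\end{proof}

In particular, part (1) applies whenever $\mu\geq3$. The simplest instance of part
(2) is the CR sphere $S^5$, with the conformal class of its Levi form on the
contact distribution.

\section{The BGG machinery}\label{4}
With Lemma \ref{key} at hand, BGG sequences are obtained by the formal argument of
\cite{CSS} and \cite{CD}. Versions of this argument are given in \cite{RelBGG,CW}
and, for general filtered manifolds, in \cite{DH}. We include it since it is short.

\subsection{Splitting operators and BGG sequences}\label{4.1}
Let $(\cG,\om)$ be a regular extended Cartan geometry. We apply \S\ref{2.6} with
$N=N_\om$ and write $\partial^*$ for $\partial^*_\om$. There are two sequences to
consider. The first is $(\Om^*_I(M,VM),d^\om)$. The second is
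$(\Ga(\La^*F^*\otimes VM),d_F)$, where $d_F$ extends a form by zero on $N_\om$,
applies $d^\om$, and restricts the result to $F$. The operator $d_F$ differentiates
only in the directions of $F$.

Let $d$ denote either $d^\om$ or $d_F$. By Lemma \ref{key}, $d$ preserves
homogeneity and acts on leading parts as $\partial$. Since $P_+$ acts trivially on
$H_a(\p_+,\V)$, the homology bundles of $\partial^*$ in degree $r$ are
$$
\bigoplus_{a+b=r}\cH^V_a\otimes\La^bQ^*\qquad\text{and}\qquad\cH^V_r,
$$
respectively, where $\cH^V_a:=\cG_0\times_{G_0}H_a(\p_+,\V)$. We denote the
projection from $\ker(\partial^*)$ to the homology bundle by $\pi_H$.

\begin{thm}\label{bgg}
(1) For each section $\alpha$ of a homology bundle, there is a unique form
$S(\alpha)$ with $\partial^*S(\alpha)=0$, $\pi_HS(\alpha)=\alpha$ and
$\partial^*dS(\alpha)=0$. The maps $S$ and $\mathcal D:=\pi_H\circ d\circ S$ are
differential operators that commute with pullbacks by morphisms.

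(2) The projection $\pi_H$ maps $\ker(d)\cap\Ga(\ker(\partial^*))$ injectively to
$\ker(\mathcal D)$.

(3) If $d\circ d=0$, then $\mathcal D\circ\mathcal D=0$, and $S$ is a chain map
that induces an isomorphism in cohomology. This applies to $d=d^\om$ whenever
$K_\om=0$.
\end{thm}
\begin{proof}
Let $\square$ be the restriction of $\partial^*d$ to $\Ga(\im(\partial^*))$. By
Proposition \ref{alg}(1), there is a polynomial $q$ such that
$q(\partial^*\partial)$ inverts $\partial^*\partial$ on
$\im(\partial^*)\subset\bigoplus_aC^a$. Then $U:=\id-\square\,q(\square)$ raises
homogeneity and hence is nilpotent. So $\square$ is invertible, and
$\square^{-1}=q(\square)\sum_jU^j$ is a universal polynomial in $\square$. Put
$h:=\square^{-1}\partial^*$.

(1) Let $\ph\in\Ga(\ker(\partial^*))$ represent $\alpha$. The other representatives
are the forms $\ph+\chi$ with $\chi\in\Ga(\im(\partial^*))$, and
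$\partial^*d(\ph+\chi)=0$ holds exactly for $\chi=-hd\ph$. Thus
$S(\alpha)=\ph-hd\ph$. This formula also gives the remaining claims, because $d$
and $\partial^*$ commute with pullbacks.

(2) If $d\ph=0$ and $\partial^*\ph=0$, then $\ph=S(\pi_H\ph)$ by (1). So $\ph$ is
determined by $\pi_H\ph$, and $\mathcal D(\pi_H\ph)=0$.

(3) The form $dS(\alpha)$ has the properties that characterize
$S(\mathcal D\alpha)$. Hence $d\circ S=S\circ\mathcal D$, and
$\mathcal D\circ\mathcal D=0$ because $S$ is injective. The chain map
$\Pi:=\id-dh-hd$ satisfies $\partial^*\Pi=0$, and hence also
$\partial^*d\Pi=\partial^*\Pi d=0$. So it has values in $\im(S)$. It is the
identity on $\im(S)$, since $h$ annihilates both $S(\alpha)$ and $dS(\alpha)$. Thus
the inclusion of the subcomplex $\im(S)$ is a homotopy equivalence.
\end{proof}

For $I=F$ and $k=1$, these are the partial BGG sequences of \cite{CW}.

\begin{remark}
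For $k=1$, the operators obtained from $d_F$ have the classical symbols, whether or
not $F$ is involutive. Indeed, in a local trivialization $d_F$ is the sum of
$\partial$, of the operator $\sum_aZ_a\wedge\xi_a$, and of tensorial terms that
raise homogeneity. Here $\{\xi_a\}$ is the frame of $F$ dual to a basis $\{Z_a\}$
of $\g_1$, so each derivative raises homogeneity by exactly one. Since $\mathcal D$
is a universal polynomial in $d_F$ and $\partial^*$, a component of $\mathcal D$
that raises homogeneity by $m$ has order at most $m$, and its symbol of order $m$
is the same as on $G/P$. The operators of arbitrarily high order described in
\cite[\S 3.6]{CW} thus exist on every distribution with an AHS-structure and a
complement. In the setting of Theorem \ref{conf}(1), they depend on the conformal
structure alone.
\end{remark}

\subsection{Harmonic curvature}\label{4.2}
For a normal geometry, we can apply $\pi_H$ to the curvature. Besides the usual
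component, the result has two components that involve the transversal directions.

\begin{cor}
For a regular normal extended Cartan geometry, the section $\pi_H(K_\om)$ of
$$
\cH^{\cA}_2\oplus(\cH^{\cA}_1\otimes Q^*)\oplus(\cH^{\cA}_0\otimes\La^2Q^*)
$$
determines the curvature by $K_\om=S(\pi_H(K_\om))$, and it lies in the kernel of
$\mathcal D$. In particular, it vanishes identically if and only if $K_\om=0$.
\end{cor}
\begin{proof}
We have $\partial^*K_\om=0$ and $d^\om K_\om=0$. So the claims follow from parts
(1) and (2) of Theorem \ref{bgg}, applied to $\V=\g$ and $d=d^\om$.
\end{proof}

\end{document}
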